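\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\I}{{\rm i}}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\ssupp}{\operatorname{sing\,supp}}
\numberwithin{equation}{section}

\title{Bessel determinants and the minimal recurrences for Young tableaux of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of standard Young tableaux with $n$ cells and at most $h$ rows satisfies a linear recurrence in $n$ with polynomial coefficients. In 1995 Bergeron, Favreau and Krob conjectured the precise shape of this recurrence. This paper proves their conjectures for every $h$, by an explicit construction, and shows that the resulting recurrence is optimal. The least possible order is $\lfloor h/2\rfloor+1$, except that it is $h/2$ when $4$ divides $h$. The least possible degree, among recurrences of all orders, is $\lfloor h/2\rfloor$. For permutations with no increasing subsequence longer than $h$, the least order and degree are shown to be $\lceil h/2\rceil$ and $h-1$. The order is governed by the singular points of the distribution of the trace of a random matrix, and the degree by the logarithmic singularity of a companion determinant.
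\end{abstract}

\tableofcontents

\section{Introduction}

Let $t_h(n)$ be the number of standard Young tableaux with $n$ cells and at most $h$ rows, and let $u_h(n)$ be the number of pairs of such tableaux of the same shape. By the Robinson--Schensted correspondence, these numbers count the involutions and the permutations of $n$ letters with no increasing subsequence longer than $h$. Their asymptotics for fixed $h$ were found by Regev \cite{Re}. Compact formulas are known for small heights, up to $h=5$ in the case of $t_h$ \cite{Re,GB}. For surveys, see \cite{St07,Mi}.

For general $h$, Gordon \cite{Go} and Gessel \cite{Ge} expressed the generating functions as Toeplitz and Toeplitz-plus-Hankel determinants of Bessel functions. Gessel deduced that both sequences satisfy linear recurrences with polynomial coefficients. His argument uses closure properties and does not identify the recurrences. On the basis of computations, Bergeron, Favreau and Krob \cite{BFK} conjectured that they have a very regular form. For $t_h$ the order should be at most $\lfloor h/2\rfloor+1$, the coefficients should have degree at most $\lfloor h/2\rfloor$, and the first coefficient should be the product of the factors $n+k(h-k)$. Further predictions concern the remaining coefficients.

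This leaves two questions:

\medskip
\noindent{\em (i) Does a recurrence of the conjectured form exist for every $h$?}

\noindent{\em (ii) Can either its order or its degree be lowered?}
\medskip

Concerning {\em (i)}, Bergeron and Gascon \cite{BG} recast the conjectures in terms of differential equations, bounded the order of those equations, and computed them for small $h$. Stanley's survey \cite{St07} records this as progress toward a proof. For permutations, Forrester and Wei \cite{FW} recently obtained a first-order differential system and deduced a recurrence for $u_h$ of order at most $\lceil h/2\rceil$. We know of no earlier proof of the conjectured form for $t_h$. It is established in Theorem \ref{Th-t}. The starting point is Aomoto's integration by parts \cite{Ao}. The system it produces here is a special case of the one given by Forrester and Kumar \cite{FK} for the trace of the Jacobi ensemble.

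Question {\em (ii)} requires lower bounds, which a differential system does not provide. It has two independent parts, because the degree of a recurrence can often be lowered by raising its order \cite{CJKS}. Theorem \ref{Th-min} determines the least order and the least degree for both sequences and all $h$. In each case a single recurrence attains both. The theorem also shows that the known differential equations have the least possible order.

\section{Tableaux of bounded height: notation and main results}

Throughout, $h\geq2$ is fixed, and
\begin{equation}\label{bc}
m:=\lfloor h/2\rfloor,\qquad b_k:=k(h-k),\qquad c_k:=k(h-2k+1)(h-2k+2).
\end{equation}
We have $t_h(0)=u_h(0)=1$, and we set both sequences equal to $0$ for $n<0$. A {\em recurrence} for a sequence $a(n)$ is an identity
\begin{equation}\label{rec}
\sum_{j=0}^r A_j(n)\,a(n-j)=0\quad\mbox{for all large $n$},\qquad A_j\in\BC[n],\quad A_0A_r\neq0 .
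\end{equation}
Its {\em order} is $r$ and its {\em degree} is $\max_j\deg A_j$.

Define two arrays of polynomials with integer coefficients. Start from $Q_{0,0}=\widetilde Q_{0,0}=1$, let all other entries with first index $0$, and all entries with a negative index, be zero, and put for $k\geq0$
\begin{align}
Q_{k+1,j}(n)&=(n+b_k)Q_{k,j}(n)-(h-4k)Q_{k,j-1}(n-1)+c_kQ_{k-1,j-1}(n-1),\label{Q}\\
\widetilde Q_{k+1,j}(n)&=(n+b_k)\widetilde Q_{k,j}(n)-k(h-k+1)\widetilde Q_{k-1,j-1}(n-1).\label{Qt}
\end{align}

\begin{theorem}\label{Th-t}
For all $n\geq1$,
\begin{equation}\label{rec-t}
\sum_{j=0}^{m+1}p_j(n)\,t_h(n-j)=0,
\end{equation}
where
\begin{equation}\label{p}
p_0(n)=\prod_{k=1}^m\bigl(n+k(h-k)\bigr),\qquad
p_j(n)=Q_{m+1,j}(n)\prod_{i=1}^{j-1}(n-i)\quad(j\geq1).
\end{equation}
Each $p_j$ has degree at most $m$, and the coefficients of $n^m$ are given by
\begin{equation}\label{top-t}
\sum_{j=0}^{m+1}\bigl([n^m]p_j\bigr)z^j=\prod_{k=0}^m\bigl(1-(h-4k)z\bigr).
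\end{equation}
Moreover,
\begin{equation}\label{p1}
-p_1(n)=np_0(n)-(n-1)p_0(n-1)-
\begin{cases}0,&h\mbox{ odd},\\ (m+1)\prod_{k=0}^{m-1}(n-1+b_k),&h\mbox{ even}.\end{cases}
\end{equation}
\end{theorem}

This is the form conjectured in \cite{BFK}, with (\ref{top-t}) and (\ref{p1}) extended from odd $h$ to all $h$. For odd $h$ the right side of (\ref{top-t}) equals $\prod_{i=0}^m(1-(-1)^{m-i}(2i+1)z)$. Since (\ref{rec-t}) holds from $n=1$ on, it determines the sequence from the single value $t_h(0)=1$.

\medskip
\noindent\underline{\em Remark 1}: For $h=6$, four steps of (\ref{Q}) give
\begin{align*}
(n+5)(n+8)(n+9)\,t_6(n)={}&4(5n^2+46n+84)\,t_6(n-1)\\
&+4(n-1)(10n^2+58n+33)\,t_6(n-2)\\
&-144(n-1)(n-2)\,t_6(n-3)\\
&-144(n-1)(n-2)(n-3)\,t_6(n-4).
\end{align*}

The next statement is the counterpart for permutations. The existence of a recurrence of this order, and a system equivalent to the one behind it, are due to Forrester and Wei \cite{FW}. We include the short derivation because the lower bounds use it.

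\begin{theorem}\label{Th-u}
For all $n\geq1$,
\begin{equation}\label{rec-u}
\sum_{j=0}^{\lceil h/2\rceil}\widetilde p_j(n)\,u_h(n-j)=0,
\end{equation}
where
\[
\widetilde p_0(n)=\prod_{k=1}^{h-1}\bigl(n+k(h-k)\bigr),\qquad
\widetilde p_j(n)=\widetilde Q_{h+1,j}(n)\prod_{i=1}^{j-1}(n-i)^2\quad(j\geq1).
\]
Each $\widetilde p_j$ has degree at most $h-1$, and
\begin{equation}\label{top-u}
\sum_j\bigl([n^{h-1}]\widetilde p_j\bigr)z^j=\prod_{0\leq k<h/2}\bigl(1-(h-2k)^2z\bigr).
\end{equation}
\end{theorem}

The answer to question {\em (ii)} also involves the generating functions
\[
Y_h(x):=\sum_{n\geq0}t_h(n)\frac{x^n}{n!},\qquad U_h(x):=\sum_{n\geq0}u_h(n)\frac{x^{2n}}{n!^2}.
\]

\begin{theorem}\label{Th-min}
The least order of a recurrence, and the least degree of a recurrence of any order, are as follows:
\[
\begin{array}{l|c|c}
\mbox{sequence}&\mbox{least order}&\mbox{least degree}\\ \hline
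t_h,\quad 4\nmid h&\lfloor h/2\rfloor+1&\lfloor h/2\rfloor\\
t_h,\quad 4\mid h&h/2&h/2\\
u_h&\lceil h/2\rceil&h-1
\end{array}
\]
The recurrences (\ref{rec-t}) and (\ref{rec-u}) attain both minima. Every recurrence of least order is obtained from them by multiplication by a polynomial in $n$.

The least order of a homogeneous linear differential equation with polynomial coefficients is $\lfloor h/2\rfloor+1$ for $Y_h$, and $h+1$ for $U_h$.
\end{theorem}

\medskip
{\em Outline of the paper:} Section 3 writes $Y_h$ and $U_h$ as multiple integrals over bounded domains, and introduces companion integrals over unbounded domains. Section 4 shows that each integral and its companion satisfy the same explicit differential equation. Theorems \ref{Th-t} and \ref{Th-u} are read off in Section 5. Section 6 locates the singular points of the measures whose Laplace transforms are $Y_h$ and $U_h$, and thereby bounds the order from below. Section 7 bounds the degree from below, using the Mellin transforms of the companions, and completes the proof of Theorem \ref{Th-min}.

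\section{From Bessel determinants to multiple integrals}

The only combinatorial input is the following result. Write
\[
I_k:=I_k(2x)=\frac1\pi\int_0^\pi e^{2x\cos\phi}\cos k\phi\,d\phi .
\]

\begin{proposition}[Gordon \cite{Go}, Gessel \cite{Ge}; see also \cite{St07}]\label{Gessel}
\begin{gather*}
Y_{2m}(x)=\det(I_{i-j}+I_{i+j-1})_{i,j=1}^m,\qquad
Y_{2m+1}(x)=e^x\det(I_{i-j}-I_{i+j})_{i,j=1}^m,\\
U_h(x)=\det(I_{i-j})_{i,j=1}^h .
\end{gather*}
\end{proposition}

Put $\alpha:=h-2m-\frac12$, so that $\alpha=-\frac12$ for even $h$ and $\alpha=\frac12$ for odd $h$. With $\Delta$ denoting the Vandermonde product, set
\begin{align*}
W(y)&:=\Delta(y_1,\dots,y_m)^2\prod_{i=1}^my_i^\alpha|1-y_i|^{1/2},& X&:=h-4\sum_{i=1}^my_i,\\
D(z)&:=\prod_{1\leq i<j\leq h}(z_i-z_j)(z_i^{-1}-z_j^{-1}),& Z&:=\sum_{i=1}^h(z_i+z_i^{-1}).
\end{align*}
Let $\mathbb T$ be the unit circle, and define for $x>0$
\begin{equation}\label{four}
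\begin{aligned}
Y^\circ(x)&:=\int_{(0,1)^m}e^{xX}W\,dy,&
Y^+(x)&:=\int_{(1,\infty)^m}e^{xX}W\,dy,\\
U^\circ(x)&:=\int_{\mathbb T^h}e^{xZ}D\prod_i\frac{dz_i}{z_i},\qquad&
U^+(x)&:=\int_{(-\infty,0)^h}e^{xZ}D\prod_i\frac{dz_i}{z_i}.
\end{aligned}
\end{equation}

\begin{proposition}\label{integrals}
(a) $Y^\circ$ and $U^\circ$ are nonzero constant multiples of $Y_h$ and $U_h$.

(b) $Y^+$, $U^+$ and all their derivatives decay exponentially as $x\to+\infty$. For small $x>0$,
\begin{equation}\label{logs}
\begin{aligned}
Y^+(x)&=C\,Y_h(x)\log^mx+\sum_{l<m}g_l(x)\log^lx,\\
U^+(x)&=\widetilde C\,U_h(x)\log^hx+\sum_{l<h}\widetilde g_l(x)\log^lx,
\end{aligned}
\end{equation}
where $C,\widetilde C\neq0$ and the functions $g_l,\widetilde g_l$ are meromorphic at $0$.
\end{proposition}

\begin{proof}
We use Andr\'eief's identity
\[
\int\det\bigl(f_i(y_j)\bigr)_{i,j=1}^N\det\bigl(g_i(y_j)\bigr)_{i,j=1}^N\prod_{j}d\nu(y_j)
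=N!\det\Bigl(\int f_ig_j\,d\nu\Bigr)_{i,j=1}^N .
\]

(a) The entries of the first two determinants in Proposition \ref{Gessel} are
\begin{align*}
I_{i-j}+I_{i+j-1}&=\frac2\pi\int_0^\pi e^{2x\cos\phi}\cos\bigl((i-\tfrac12)\phi\bigr)\cos\bigl((j-\tfrac12)\phi\bigr)\,d\phi,\\
I_{i-j}-I_{i+j}&=\frac2\pi\int_0^\pi e^{2x\cos\phi}\sin(i\phi)\sin(j\phi)\,d\phi .
\end{align*}
Substitute
\begin{equation}\label{subst}
y=\sin^2(\phi/2),\qquad 2\cos\phi=2-4y,\qquad d\phi=\frac{dy}{\sqrt{y(1-y)}} .
\end{equation}
Both $\cos((i-\frac12)\phi)/\sqrt{1-y}$ and $\sin(i\phi)/\sqrt{y(1-y)}$ are polynomials in $y$ of degree exactly $i-1$. Andr\'eief's identity therefore gives the claim for $Y^\circ$. It also gives the claim for $U^\circ$, because $D=\det(z_j^{i-1})\det(z_j^{1-i})$.

(b) On the unbounded domains $X\leq h-4m\leq-1$ and $Z\leq-2h$. Differentiation in $x$ only inserts powers of $X$ or $Z$. This gives the decay. Next put
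\[
J(x)=\int_0^1y^\alpha(1-y)^{1/2}e^{-xy}dy,\qquad J^+(x)=\int_1^\infty y^\alpha(y-1)^{1/2}e^{-xy}dy .
\]
By \cite[13.4.1, 13.4.4]{DLMF}, $e^xJ(x)$ and $e^xJ^+(x)$ are positive multiples of Kummer's functions $M(\frac32,N+1,x)$ and $U(\frac32,N+1,x)$, where $N=\alpha+\frac32\in\{1,2\}$. By \cite[13.2.9]{DLMF}, the difference
\[
U(\tfrac32,N+1,x)-\frac{(-1)^{N+1}}{N!\,\Gamma(\frac32-N)}M(\tfrac32,N+1,x)\log x
\]
is meromorphic at $0$. Thus $J^+-cJ\log x$ is meromorphic at $0$ for some $c\neq0$. Differentiating, so is $(J^+)^{(k)}-cJ^{(k)}\log x$ for every $k$. Andr\'eief's identity gives
\[
Y^+(x)=m!\,e^{hx}\det\bigl((-1)^{i+j}(J^+)^{(i+j)}(4x)\bigr)_{i,j=0}^{m-1},
\]
and the same formula with $J$ in place of $J^+$ gives $Y^\circ$. Expanding the determinant in powers of $\log x$ yields the first formula in (\ref{logs}).

In the same way $U^+$ is $h!$ times the Toeplitz determinant with entries
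\[
\int_{-\infty}^0z^ke^{x(z+1/z)}\frac{dz}z=2(-1)^{k+1}K_k(2x),\qquad k=i-j .
\]
By \cite[10.31.1]{DLMF}, this entry differs from $2I_k(2x)\log x$ by a function meromorphic at $0$. The second formula follows.
\end{proof}

\section{Reduction to a finite three-term system}

In this section we show that the insertion of elementary symmetric polynomials into the integrals (\ref{four}) produces a closed system. As noted in the Introduction, the method is Aomoto's \cite{Ao}, and for the bounded domains the systems are known \cite{FK,FW}. We give the computation since we also need it on the unbounded domains.

Let $\theta=x\,d/dx$. Define differential operators by $L_{-1}=\widetilde L_{-1}=0$, $L_0=\widetilde L_0=1$, and
\begin{equation}\label{L}
\begin{aligned}
L_{k+1}&=\bigl(\theta+b_k-(h-4k)x\bigr)L_k+c_k\,x\,L_{k-1},\\
\widetilde L_{k+1}&=\bigl(\tfrac12\theta+b_k\bigr)\widetilde L_k-k(h-k+1)\,x^2\,\widetilde L_{k-1}.
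\end{aligned}
\end{equation}
Both $L_k$ and $\widetilde L_k$ have order $k$.

\begin{proposition}\label{ODE}
The operator $L_{m+1}$ annihilates $Y_h$ and $Y^+$. The operator $\widetilde L_{h+1}$ annihilates $U_h$ and $U^+$.
\end{proposition}

\begin{proof}
Let $e_k$ be the $k$th elementary symmetric polynomial in $N$ variables $y_1,\dots,y_N$, with $e_k=0$ for $k<0$ and $k>N$. Superscripts indicate omitted variables. Counting monomials gives, for $1\leq k\leq N$,
\begin{equation}\label{sym}
\begin{aligned}
\sum_ie^{(i)}_{k-1}&=(N-k+1)e_{k-1},&
\sum_{i<j}e^{(ij)}_{k-1}&=\tbinom{N-k+1}2e_{k-1},\\
\sum_iy_ie^{(i)}_{k-1}&=ke_k,&
\sum_{i<j}(y_i+y_j)e^{(ij)}_{k-1}&=k(N-k)e_k,\\
\sum_iy_i^2e^{(i)}_{k-1}&=e_1e_k-(k+1)e_{k+1},\quad&
\sum_{i<j}y_iy_je^{(ij)}_{k-2}&=\tbinom k2e_k .
\end{aligned}
\end{equation}

{\bf Step 1. The operator $L_{m+1}$.} Take $N=m$. Let $G_k(x)=\int e_ke^{xX}W\,dy$, the domain being either $(0,1)^m$ or $(1,\infty)^m$. For $1\leq k\leq m$,
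\begin{equation}\label{parts}
\sum_i\int\frac{\partial}{\partial y_i}\Bigl(y_i(1-y_i)\,e^{(i)}_{k-1}\,e^{xX}W\Bigr)dy=0,
\end{equation}
since the expression in brackets vanishes at $y_i=0,1,\infty$. We compute the summed integrand, divided by $e^{xX}W$, in three parts.

The derivative of $y_i^{\alpha+1}(1-y_i)|1-y_i|^{1/2}$ contributes
\[
\sum_i\bigl(\alpha+1-(\alpha+\tfrac52)y_i\bigr)e^{(i)}_{k-1}
=(\alpha+1)(m-k+1)e_{k-1}-(\alpha+\tfrac52)ke_k .
\]
For the derivative of $\Delta^2$, pair the terms $(i,j)$ and $(j,i)$ and use $e^{(i)}_{k-1}=e^{(ij)}_{k-1}+y_je^{(ij)}_{k-2}$. The contribution is
\[
2\sum_{i<j}\Bigl((1-y_i-y_j)e^{(ij)}_{k-1}-y_iy_je^{(ij)}_{k-2}\Bigr)
=(m-k+1)(m-k)e_{k-1}-k(2m-k-1)e_k .
\]
Since $4e_1=h-X$, the derivative of $e^{xX}$ contributes
\[
-4x\bigl(ke_k-e_1e_k+(k+1)e_{k+1}\bigr)=x(h-4k-X)e_k-4x(k+1)e_{k+1}.
\]
For either parity of $h$ we have $2m+\alpha=h-\frac12$ and
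\[
4(m-k+1)(m-k+1+\alpha)=(h-2k+1)(h-2k+2).
\]
Hence (\ref{parts}) reads
\[
-4x(k+1)G_{k+1}=\bigl(\theta+k(h-k+1)-(h-4k)x\bigr)G_k-\frac{c_k}{4k}\,G_{k-1}.
\]
In terms of $F_k:=k!\,(-4x)^kG_k$, this is
\[
F_{k+1}=\bigl(\theta+b_k-(h-4k)x\bigr)F_k+c_k\,xF_{k-1}.
\]
The last identity also holds for $k=0$, where it only expresses $4e_1=h-X$. So $F_k=L_kF_0$ for $0\leq k\leq m+1$. But $F_{m+1}=0$, and $F_0$ is $Y^\circ$ or $Y^+$.

{\bf Step 2. The operator $\widetilde L_{h+1}$.} Take $N=h$, with variables $z_i$. Write $\langle f\rangle=\int fe^{xZ}D\prod dz_i/z_i$, the domain being either $\mathbb T^h$ or $(-\infty,0)^h$. In both cases one may integrate by parts with $z_i\partial/\partial z_i$, without boundary terms. Note that
\[
z_i\frac{\partial}{\partial z_i}\log D=\sum_{j\neq i}\frac{z_i+z_j}{z_i-z_j}.
\]
Apply $\sum_iz_i\partial/\partial z_i$ to $e_ke^{xZ}D$. With $\bar e_1=\sum_iz_i^{-1}$, this gives $k\langle e_k\rangle+x\langle(e_1-\bar e_1)e_k\rangle=0$. Also $\theta\langle e_k\rangle=x\langle(e_1+\bar e_1)e_k\rangle$. Therefore
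\begin{equation}\label{e1ek}
x\langle e_1e_k\rangle=\tfrac12(\theta-k)\langle e_k\rangle,\qquad0\leq k\leq h .
\end{equation}
Now let $1\leq k\leq h$, apply $z_i\partial/\partial z_i$ to $z_ie^{(i)}_{k-1}e^{xZ}D$, and sum over $i$. The factor $z_i$ contributes $ke_k$, and $D$ contributes $\sum_{i<j}(z_i+z_j)e^{(ij)}_{k-1}=k(h-k)e_k$. Adding the contribution of the exponential, we get
\[
k(h-k+1)\langle e_k\rangle+x\bigl\langle e_1e_k-(k+1)e_{k+1}-(h-k+1)e_{k-1}\bigr\rangle=0 .
\]
By (\ref{e1ek}), the functions $H_k:=k!\,x^k\langle e_k\rangle$ thus satisfy
\[
H_{k+1}=(\tfrac12\theta+b_k)H_k-k(h-k+1)x^2H_{k-1}.
\]
For $k=0$ this is (\ref{e1ek}) itself. Hence $\widetilde L_{h+1}H_0=H_{h+1}=0$, and $H_0$ is $U^\circ$ or $U^+$.
\end{proof}

\section{The coefficients of the recurrences}

Since $xf(\theta)=f(\theta-1)x$ for every polynomial $f$, comparison of (\ref{L}) with (\ref{Q}) and (\ref{Qt}) shows that
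\begin{equation}\label{LQ}
L_k=\sum_{0\leq j\leq k}Q_{k,j}(\theta)\,x^j,\qquad
\widetilde L_k=\sum_{0\leq j\leq k/2}\widetilde Q_{k,j}(\tfrac12\theta)\,x^{2j}.
\end{equation}
We also have
\[
Q_{k,0}(n)=\widetilde Q_{k,0}(n)=P_k(n):=\prod_{i=0}^{k-1}(n+b_i).
\]

\begin{proof}[Proof of Theorem \ref{Th-t}]
The coefficient of $x^n$ in $L_{m+1}Y_h=0$ is
\[
\sum_{j\leq n}Q_{m+1,j}(n)\frac{t_h(n-j)}{(n-j)!}=0 .
\]
Multiply by $(n-1)!$. As $P_{m+1}(n)=np_0(n)$, the result is (\ref{rec-t}).

Induction on $k$ in (\ref{Q}) gives $\deg Q_{k,j}\leq k-j$, and so $\deg p_j\leq m$. The last term of (\ref{Q}) has degree at most $k-j$, so it does not affect the coefficient of $n^{k+1-j}$. Therefore $\chi_k(z):=\sum_j([n^{k-j}]Q_{k,j})z^j$ satisfies $\chi_{k+1}=(1-(h-4k)z)\chi_k$. This proves (\ref{top-t}).

To prove (\ref{p1}), put $d_k=k(h-2k+1)$ and $E_k(n)=Q_{k,1}(n)+P_k(n)-P_k(n-1)$. We claim that
\begin{equation}\label{E}
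E_k(n)=-d_kP_{k-1}(n-1),\qquad k\geq1 .
\end{equation}
For $k=1$ both sides equal $1-h$. From (\ref{Q}) we get
\[
E_{k+1}(n)=(n+b_k)E_k(n)-(h-4k-1)P_k(n-1)+c_kP_{k-1}(n-1).
\]
Since $b_k-b_{k-1}=h-2k+1$,
\[
(n+b_k)P_{k-1}(n-1)=P_k(n-1)+(h-2k+2)P_{k-1}(n-1).
\]
Assume (\ref{E}) for $k$. The terms in $P_{k-1}(n-1)$ then cancel, because $c_k=(h-2k+2)d_k$. What remains is
\[
E_{k+1}(n)=-(d_k+h-4k-1)P_k(n-1)=-d_{k+1}P_k(n-1),
\]
which proves the claim. Finally, $d_{m+1}$ equals $0$ for odd $h$ and $-(m+1)$ for even $h$. So (\ref{E}) with $k=m+1$ is (\ref{p1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-u}]
Take the coefficient of $x^{2n}$ in $\widetilde L_{h+1}U_h=0$ and multiply by $(n-1)!^2$. As $b_0=b_h=0$, we have $P_{h+1}(n)=n^2\widetilde p_0(n)$, and (\ref{rec-u}) follows. By induction $\deg\widetilde Q_{k,j}\leq k-2j$, so $\deg\widetilde p_j\leq h-1$.

The polynomials $\widetilde\chi_k(z):=\sum_j([n^{k-2j}]\widetilde Q_{k,j})z^j$ satisfy
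\[
\widetilde\chi_{k+1}=\widetilde\chi_k-k(h-k+1)z\,\widetilde\chi_{k-1}.
\]
Hence $\widetilde\chi_{h+1}(s^2)=\det(1-sK)$, where $K$ is the tridiagonal Sylvester--Kac matrix. This is the matrix of $w\partial_v+v\partial_w$ on binary forms of degree $h$, in the basis $v^{h-k}w^k$. Its eigenvectors are $(v+w)^{h-k}(v-w)^k$, with eigenvalues $h-2k$ for $0\leq k\leq h$. This gives (\ref{top-u}).
\end{proof}

\section{The singular points of the trace distributions and the order}

The aim of this section is the following lower bound.

\begin{proposition}\label{order}
Every recurrence for $t_h$ or $u_h$ has at least the order listed in Theorem \ref{Th-min}. Every nonzero linear differential operator with polynomial coefficients annihilating $Y_h$, respectively $U_h$, has order at least $m+1$, respectively $h+1$.
\end{proposition}

For a measure $\mu$ on $\BR$, let $\ssupp\mu$ be the complement of the largest open set on which $\mu$ has a $C^\infty$ density. We use two standard facts \cite[Corollary 3.1.6, Theorem 4.2.5]{Ho}. A distribution solving a homogeneous linear ordinary differential equation with smooth coefficients is smooth wherever the leading coefficient does not vanish. For compactly supported distributions, $\ssupp(f*g)\subset\ssupp f+\ssupp g$.

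\begin{lemma}\label{moments}
Let $\mu$ be a finite measure on $\BR$ with compact support, and let $S=\ssupp\mu$.

(a) If the moments $\mu_n=\int s^nd\mu(s)$ satisfy a recurrence of order $r$, then $S\setminus\{0\}$ has at most $r$ points.

(b) If $\int e^{xs}d\mu(s)$ is annihilated by a nonzero differential operator of order $r$ with polynomial coefficients, then $S$ has at most $r$ points.
\end{lemma}

\begin{proof}
A compactly supported distribution has an entire Laplace transform. It vanishes if this transform vanishes, and hence if all its moments vanish.

(a) Suppose (\ref{rec}) holds for $\mu_n$ when $n\geq n_0$, where $n_0\geq r$. Let $d$ be the degree of the recurrence, and $a_j$ the coefficient of $n^d$ in $A_j$. The operator $T\nu=-(s\nu)'$ multiplies the $N$th moment of $\nu$ by $N$. So the $N$th moment of
\[
\sum_{j=0}^rA_j(T+n_0)\bigl(s^{n_0-j}\mu\bigr)
\]
is the left side of (\ref{rec}) at $n=N+n_0$. This distribution is therefore zero. We have obtained a differential equation of order $d$ for $\mu$, with leading coefficient
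\[
(-s)^ds^{n_0-r}\sum_{j=0}^ra_js^{r-j}.
\]
This nonzero polynomial has at most $r$ nonzero roots, and $\mu$ is smooth away from its roots.

(b) If the operator is $\sum_{j\leq r}A_j(x)(d/dx)^j$, then $\sum_jA_j(-d/ds)(s^j\mu)=0$. With $d$ and $a_j$ as before, the leading coefficient is $(-1)^d\sum_{j\leq r}a_js^j$. It has at most $r$ roots.
\end{proof}

The measures of interest are images of measures on a cube under the sum of the coordinates. The next lemma shows that the singularities coming from the vertices of the cube do not cancel.

\begin{lemma}\label{vertices}
Let $\rho(y)=y^{\beta_0}(1-y)^{\beta_1}$ on $(0,1)$, with $\beta_0,\beta_1>-1$. Let $P\neq0$ be a symmetric polynomial in $N$ variables, nonnegative on $[0,1]^N$. Let $\nu$ be the image of $P(y)\prod_i\rho(y_i)\,dy$ under $y\mapsto\sum_iy_i$.

Fix $0\leq k\leq N$, and let $P^{\rm low}$ be the nonzero homogeneous component of lowest degree of
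\begin{equation}\label{local}
P(1-v_1,\dots,1-v_k,v_{k+1},\dots,v_N).
\end{equation}
If $P^{\rm low}$ is homogeneous separately in $v'=(v_1,\dots,v_k)$ and in $v''=(v_{k+1},\dots,v_N)$, then $k\in\ssupp\nu$.
\end{lemma}

\begin{proof}
Extend $\rho$ by zero to $\BR$. Using a smooth partition of unity, write $\rho=\rho_0+\rho_1$, where $\rho_0$ vanishes for $y\geq\frac23$ and $\rho_1$ vanishes for $y\leq\frac13$. Then $\rho_0$ is smooth away from $0$, and $\rho_1$ is smooth away from $1$. By symmetry,
\[
\nu=\sum_{l=0}^N\binom Nl\nu_l,
\]
where $\nu_l$ is defined like $\nu$, but with weight $\rho_1$ for the first $l$ variables and $\rho_0$ for the others.

Expand $P$ in monomials. This writes $\nu_l$ as a finite linear combination of convolutions, each having $l$ factors singular only at $1$ and $N-l$ factors singular only at $0$. So $\ssupp\nu_l\subset\{l\}$. It therefore suffices to show that $\nu_k$ is not a smooth function. We do so by showing that its Fourier transform does not decay rapidly.

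If $\lambda>0$ and $\varphi$ is smooth on $[0,\infty)$ with bounded support, then as $\xi\to+\infty$ \cite[\S2.8]{Er},
\[
\int_0^\infty v^{\lambda-1}\varphi(v)e^{\pm\I\xi v}dv
=\Gamma(\lambda)e^{\pm\I\pi\lambda/2}\xi^{-\lambda}\bigl(\varphi(0)+O(\xi^{-1})\bigr).
\]
Apply this to each variable in each monomial of (\ref{local}). Let $d'$ and $d''$ be the degrees of $P^{\rm low}$ in $v'$ and $v''$, and put
\[
\gamma'=d'+k(\beta_1+1),\qquad\gamma''=d''+(N-k)(\beta_0+1).
\]
All monomials of $P^{\rm low}$ produce the same power of $\xi$ and, by the hypothesis, the same phase. The other monomials are smaller by a factor $O(\xi^{-1})$. Writing each Gamma factor as an Euler integral, we find
\[
\int e^{-\I\xi s}d\nu_k(s)=e^{-\I k\xi}\,e^{\I\pi(\gamma'-\gamma'')/2}\,\xi^{-\gamma'-\gamma''}\bigl(C_k+O(\xi^{-1})\bigr),
\]
with
\[
C_k=\int_{(0,\infty)^N}P^{\rm low}(v)\prod_{i\leq k}v_i^{\beta_1}\prod_{i>k}v_i^{\beta_0}\;e^{-\sum_iv_i}\,dv .
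\]
On $(0,\infty)^N$, the polynomial $P^{\rm low}$ is a limit of positive multiples of values of $P$ on the cube. So it is nonnegative there. It is not identically zero, and thus $C_k>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{order}]
{\bf Case 1: tableaux.} Let $\mu$ be the law of $X$ under the probability measure proportional to $W\,dy$ on $(0,1)^m$. By Proposition \ref{integrals}(a) and $Y_h(0)=1$, its Laplace transform is $Y_h$. Its moments are therefore $t_h(n)$.

Apply Lemma \ref{vertices} with $N=m$, $\beta_0=\alpha$, $\beta_1=\frac12$ and $P=\Delta^2$. The polynomial (\ref{local}) is
\[
\Delta(v')^2\Delta(v'')^2\prod_{i\leq k<j}(1-v_i-v_j)^2 .
\]
So $P^{\rm low}=\Delta(v')^2\Delta(v'')^2$, and the hypothesis holds for every $k$. Hence $\ssupp\mu$ contains the $m+1$ points $h-4k$, $0\leq k\leq m$. One of them is $0$ exactly when $4\mid h$. Lemma \ref{moments} gives the bounds for $t_h$ and $Y_h$.

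{\bf Case 2: permutations.} On $\mathbb T^h$ we have $D=|\Delta(z)|^2$. Write $z_i=e^{\I\phi_i}$, and let $\mu$ be the law of $Z$ under the probability measure proportional to $D\,d\phi$. Its Laplace transform is $U_h$, so
\begin{equation}\label{mom-u}
\mu_{2n}=\binom{2n}nu_h(n),\qquad\mu_{2n+1}=0 .
\end{equation}
The sum
\[
P:=\sum_{\epsilon\in\{\pm1\}^h}\;\prod_{i<j}\bigl|e^{\I\epsilon_i\phi_i}-e^{\I\epsilon_j\phi_j}\bigr|^2
\]
is a symmetric trigonometric polynomial, even in each $\phi_i$. It is thus a symmetric polynomial in the variables $y_i=\sin^2(\phi_i/2)$. By (\ref{subst}), $Z=2h-4\sum_iy_i$, and we are in the setting of Lemma \ref{vertices} with $N=h$ and $\beta_0=\beta_1=-\frac12$.

To find $P^{\rm low}$, replace $v$ by $\delta^2v$ in (\ref{local}) and let $\delta\to0^+$. Then $\phi_i=\pi-2\delta\sqrt{v_i}+O(\delta^3)$ for $i\leq k$, and $\phi_i=2\delta\sqrt{v_i}+O(\delta^3)$ for $i>k$. Each factor with $i\leq k<j$ tends to $4$. Consequently $\delta^{-k(k-1)-(h-k)(h-k-1)}P$ tends to a positive multiple of
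\[
\sum_\epsilon\Delta\bigl((\epsilon_i\sqrt{v_i})_{i\leq k}\bigr)^2\,\Delta\bigl((\epsilon_i\sqrt{v_i})_{i>k}\bigr)^2 .
\]
This limit is not identically zero, so it is $P^{\rm low}$. It is homogeneous separately in $v'$ and $v''$. Hence $\ssupp\mu$ contains the $h+1$ points $2h-4k$, $0\leq k\leq h$, of which $2\lceil h/2\rceil$ are nonzero.

The bound for $U_h$ follows from Lemma \ref{moments}(b). Suppose that $u_h$ has a recurrence of order $r$. Ratios of shifted central binomial coefficients are rational in $n$, so (\ref{mom-u}) turns it into a recurrence $\sum_{j=0}^rB_j(n)\mu_{2n-2j}=0$. Since the odd moments vanish, $\sum_{j=0}^rB_j(N/2)\mu_{N-2j}=0$ for all large integers $N$. This is a recurrence of order $2r$, and Lemma \ref{moments}(a) gives $r\geq\lceil h/2\rceil$.
\end{proof}

\noindent\underline{\em Remark 2}: The constant $Q_{m+1,m+1}$ is the coefficient of $z^{m+1}$ in (\ref{top-t}). It vanishes when $4\mid h$, and then so does $p_{m+1}$. With Proposition \ref{order}, this shows that (\ref{rec-t}) and (\ref{rec-u}) have exactly the orders listed in Theorem \ref{Th-min}, and that these orders are least possible.

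\section{The companion integrals and the degree}

It remains to exclude recurrences of smaller degree and larger order. The idea, familiar from the desingularization of difference operators \cite{AvH}, is that a solution can acquire poles only at zeros of the first coefficient. The companions $Y^+$ and $U^+$ supply solutions with a pole of the largest possible order.

\begin{proposition}\label{degree}
In every recurrence (\ref{rec}) for $t_h$ one has $\deg A_0\geq m$. In every recurrence (\ref{rec}) for $u_h$ one has $\deg A_0\geq h-1$.
\end{proposition}

The proof rests on the following lemma.

\begin{lemma}\label{mellin}
There are meromorphic functions $\tau$ and $\widetilde\tau$ on $\BC$, holomorphic in a left half-plane, such that
\[
\sum_jp_j(z)\,\tau(z-j)=0,\qquad\sum_j\widetilde p_j(z)\,\widetilde\tau(z-j)=0 .
\]
At $z=0$ they have poles of order exactly $m$ and $h-1$, respectively.
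\end{lemma}

\begin{proof}
Put $\mathcal Mf(z)=\int_0^\infty f(x)x^{-z-1}dx$, and let
\[
a(z)=\mathcal MY^+(z),\qquad\widetilde a(z)=\mathcal MU^+(2z).
\]
By Proposition \ref{integrals}(b), these integrals converge and are holomorphic when $\operatorname{Re}z$ is sufficiently negative.

Split each integral at a small $\varepsilon>0$. The part over $(\varepsilon,\infty)$ is entire. On $(0,\varepsilon)$, insert (\ref{logs}) and expand the meromorphic coefficients in Laurent series. Each term can be integrated by means of
\[
\int_0^\varepsilon x^{j-z-1}\log^lx\,dx=\Bigl(-\frac d{dz}\Bigr)^l\frac{\varepsilon^{j-z}}{j-z}.
\]
The right side has a single pole, at $z=j$, of order $l+1$. The resulting series converge locally uniformly away from the poles, so $a$ and $\widetilde a$ extend meromorphically to $\BC$. Since $Y_h(0)=U_h(0)=1$ and $C,\widetilde C\neq0$, their poles at $0$ have order exactly $m+1$ and $h+1$.

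For sufficiently negative $\operatorname{Re}z$ there are no boundary terms, and
\[
\mathcal M(\theta f)(z)=z\,\mathcal Mf(z),\qquad\mathcal M(xf)(z)=\mathcal Mf(z-1).
\]
So Proposition \ref{ODE} and (\ref{LQ}) give, first in a half-plane and then everywhere,
\begin{equation}\label{a-rec}
\sum_jQ_{m+1,j}(z)\,a(z-j)=0,\qquad\sum_j\widetilde Q_{h+1,j}(z)\,\widetilde a(z-j)=0 .
\end{equation}

The function $g(z)=e^{\I\pi z}/\Gamma(-z)$ is entire, has a simple zero at $0$, and satisfies $g(z)=zg(z-1)$. Set
\[
\tau=ga,\qquad\widetilde\tau=g^2\,\widetilde a .
\]
Their poles at $0$ have order $m$ and $h-1$. Multiplying the two identities (\ref{a-rec}) by $g(z-1)$ and $g(z-1)^2$ gives the stated equations. Here $g$ plays the role that the factorial played in Section 5.
\end{proof}

\begin{proof}[Proof of Proposition \ref{degree}]
Let $\Sigma$ be the backward shift, $(\Sigma f)(z)=f(z-1)$. Let $\mathcal P=\sum_jp_j\Sigma^j$, and let $\mathcal R=\sum_{j=0}^rA_j\Sigma^j$ be the operator of any recurrence for $t_h$. Euclidean division in the skew polynomial ring $\BC(z)[\Sigma]$ gives
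\[
\mathcal R=\mathcal A\mathcal P+\mathcal B,
\]
where $\mathcal B$ has lower degree in $\Sigma$ than $\mathcal P$. The operator $\mathcal B$ annihilates $t_h(n)$ for large $n$. If it were nonzero, clearing denominators would give a recurrence of smaller order than (\ref{rec-t}), contrary to Remark 2. Hence
\begin{equation}\label{multiple}
\mathcal R=\mathcal A\mathcal P .
\end{equation}
Lemma \ref{mellin} now yields the identity of meromorphic functions
\[
A_0(z)\tau(z)=-\sum_{j=1}^rA_j(z)\tau(z-j).
\]
For an integer $n$, let $\omega(n)\geq0$ be the largest order of a pole of $\tau$ at an integer $\leq n$. Then $\omega(n)=0$ for very negative $n$, and $\omega(0)\geq m$. The identity shows that $\omega(n)-\omega(n-1)$ is at most the multiplicity of $n$ as a zero of $A_0$. Summing over $n\leq0$, we see that $A_0$ has at least $m$ zeros, counted with multiplicity.

The same argument with $\widetilde p_j$ and $\widetilde\tau$ gives the bound for $u_h$.
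\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-min}]
The least orders were found in Remark 2. Theorems \ref{Th-t} and \ref{Th-u} provide recurrences of degrees $m$ and $h-1$, and by Proposition \ref{degree} no recurrence has smaller degree.

Let $\mathcal R$ be a recurrence of least order for $t_h$. Then $\mathcal A$ in (\ref{multiple}) is a rational function. The polynomials $p_j$ have no nonconstant common factor, since dividing by one would contradict Proposition \ref{degree}. As all the products $\mathcal Ap_j$ are polynomials, $\mathcal A$ is a polynomial. The same reasoning applies to $u_h$.

Finally, Proposition \ref{ODE} gives differential equations of orders $m+1$ and $h+1$ for $Y_h$ and $U_h$, and Proposition \ref{order} excludes smaller orders.
\end{proof}

\end{document}
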